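\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}
\title[Standard parabolic subsets of weights]{Standard parabolic subsets
of weights:\\ a proof by comparing signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 17B10; Secondary: 17B20, 52B15}
\keywords{Highest weight module, standard parabolic subset, integrable
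Weyl group, inclusion relations}

\begin{abstract}
In this paper we give a short proof of a theorem of Khare on arbitrary
highest weight modules over a complex semisimple Lie algebra. The theorem
decides when two standard parabolic subsets of weights are equal, or
conjugate under the integrable Weyl group, and gives formulas for the
least and greatest sets of simple roots that define such a subset. Our
proof uses only textbook facts, and its main step compares the signs of
the two sides of one equation. It needs no barycenters or relative
interiors, no reduction to finite-dimensional modules, and not even the
Weyl group invariance of the set of weights.

The same step determines all inclusions between translates of standard
parabolic subsets. From this we also recover Khare's results on
stabilizers, vertices, $f$-polynomials, and facets.
\end{abstract}
\maketitle

\section{Introduction}

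This paper concerns the weights of an arbitrary module $V$ of highest
weight $\lambda$ over a complex semisimple Lie algebra $\g$. Each set $J$
of simple roots singles out the weights of $V$ that differ from $\lambda$
by a combination of roots in $J$. They form the \emph{standard parabolic
subset} $\wt_J V$, and they are the weights on a face of the convex hull
of $\wt V$. Different sets $J$ can produce the same subset. To count
faces one must know exactly when this happens, and also when two such
subsets are conjugate under the integrable Weyl group of $V$.

For finite-dimensional modules the question goes back to Satake
\cite{Sa}, Borel--Tits \cite{BT}, Vinberg \cite{Vi}, and Casselman
\cite{Ca}; see also Cellini--Marietti \cite{CM} and Li--Cao--Li
\cite{LCL}. Khare answered it for all highest weight modules in
\cite[Theorem A]{Kh2}, which is Theorem \ref{TA} below. Dhillon and Khare
\cite{DK} later simplified the proof and extended the result to
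Kac--Moody algebras. Theirs is the simplest earlier treatment that we
know.

The hardest assertion in the theorem is that conjugate standard parabolic
subsets are equal. The earlier proofs known to us obtain it by finding a
suitable point of a face in the dominant chamber. For finite-dimensional
modules the barycenter serves. An unbounded face has no barycenter, so
\cite{Kh2} passes to a family of finite-dimensional modules over a Levi
subalgebra and compares barycenters in each. In \cite{DK} the assertion
is part of the classification of the faces of the convex hull, in terms
of their relative interiors.

Our goal is to remove this step. We apply the Weyl group element to the
dominant weight $\rho$ that cuts out one of the two subsets, obtaining
$\rho - \beta$ with $\beta$ a sum of simple roots. Conjugacy then forces
\[ (\rho, \alpha_j) = (\beta, \alpha_j) \]
for every simple root $\alpha_j$ that is a difference of two weights in
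the other subset. If $\alpha_j$ does not occur in $\beta$, the left side
is nonnegative and the right side is nonpositive, so both vanish. This
observation treats equal subsets, equal convex hulls, and conjugate
subsets at once, and it also yields the stabilizers. The resulting proof
of Theorem \ref{TA} uses no convex geometry and no structure theory of
$\wt V$. It does not use the invariance of $\wt V$ under the integrable
Weyl group, or even the representation theory of $\mathfrak{sl}_2$.

\subsection*{Organization}

Section \ref{S2} fixes notation, lists the facts that we use, and recalls
the closest earlier result. The theorems are stated in Section \ref{S3}.
Section \ref{S4} contains the whole proof of Theorem \ref{TA}. Sections
\ref{S5} and \ref{S6} are supplements, in which the same argument gives
Theorems B and C of \cite{Kh2}.

\section{Notation and preliminary results}\label{S2}

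We mostly follow the notation of \cite{Kh2}. Let $\h$ be a Cartan
subalgebra of $\g$, and let $I$ index the simple roots $\alpha_i$, the
fundamental weights $\omega_i$, the Chevalley generators $e_i, f_i, h_i$,
and the simple reflections $s_i$ in the Weyl group $W$. The Killing form
induces a $W$-invariant bilinear form $(\,,)$ on $\h^*$, with
$(\alpha_i, \alpha_j) \leq 0$ for $i \neq j$. Write $\Z_+$ for the
nonnegative integers and $P^+$ for the dominant integral weights.

For $J \subset I$, put $\Delta_J := \{ \alpha_j : j \in J \}$ and
$\rho_J := \sum_{j \in J} \omega_j$, and for $\nu \in \h^*$ put
$\pi_J(\nu) := \sum_{j \in J} \nu(h_j) \omega_j$. The subgroup $W_J$ is
generated by the $s_j$, and the subalgebra $\g_J$ by the $e_j, f_j$, with
$j \in J$. The simple $\g_J$-module of highest weight $\nu$ is
$L_J(\nu)$. We view $J$ as a full subgraph of the Dynkin diagram, and
\emph{component} means connected component. For $X \subset \h^*$, set
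\[ X^\perp := \{ i \in I : (x, \alpha_i) = 0 \ \forall x \in X \},
\qquad J^\perp := \Delta_J^\perp. \]
Thus $J^\perp$ consists of the nodes that are neither in $J$ nor adjacent
to it.

Throughout, $\lambda \in \h^*$ is arbitrary, and $V$ is any nonzero
quotient of the Verma module $M(\lambda)$, with highest weight vector
$v_\lambda$.

\begin{defn}
The \emph{standard parabolic subset} attached to $J \subset I$ is
$\wt_J V := \wt V \cap (\lambda - \Z_+ \Delta_J)$. Its real convex hull
$\conv \wt_J V$ is a \emph{standard parabolic face}. The set of
\emph{integrable} nodes, denoted by $J(V)$ in \cite{Kh2}, is
\[ K := \{ i \in I : \lambda(h_i) \in \Z_+, \
f_i^{\lambda(h_i)+1} v_\lambda = 0 \}, \]
and $W_K$ is the \emph{integrable Weyl group}.
\end{defn}

The proof of Theorem \ref{TA} rests on three standard facts.
\begin{enumerate}
\item[(F1)] The Lie algebra $\g_J$ is the direct sum of the simple ideals
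$\g_C$, where $C$ runs over the components of $J$
\cite[\S\S 14.1, 18.3]{Hu}.

\item[(F2)] $U(\g_J) v_\lambda = \bigoplus_{\mu \in \wt_J V} V_\mu$.
Indeed, $V$ is spanned by the vectors $f_{i_1} \cdots f_{i_n} v_\lambda$,
and $U(\g_J) v_\lambda$ by those with all indices in $J$. These are the
ones whose weight lies in $\lambda - \Z_+ \Delta_J$.

\item[(F3)] If $\rho \in P^+$ and $y \in W_K$, then
$\rho - y\rho \in \Z_+ \Delta_K$. Indeed, this difference lies in
$\Z_+ \Delta_I$ by \cite[\S 13.2, Lemma A]{Hu}, and each $s_i$ changes a
weight by a multiple of $\alpha_i$.
\end{enumerate}

For comparison we record the closest earlier result, which is not used
below.

\begin{theorem}[Dhillon--Khare, {\cite[Theorems 2.1 and 2.2]{DK}}]
Let $V$ be a highest weight module over a Kac--Moody algebra.
\begin{enumerate}
\item A face of $\conv \wt V$ whose relative interior meets the
$K$-dominant chamber is standard parabolic. Each $W_K$-orbit of faces
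contains exactly one standard parabolic face.

\item For each $J$, the sets $J'$ with $\wt_{J'} V = \wt_J V$ form an
interval under inclusion. Moreover, $\wt_J V \subset \wt_{J'} V$ exactly
when $J'$ contains the least element of this interval.
\end{enumerate}
\end{theorem}

In \cite{DK}, part (2) is proved by a direct representation-theoretic
argument, while the conjugacy assertion of Theorem \ref{TA} is taken from
part (1). The original proof in \cite{Kh2} builds instead on results of
\cite{Kh1,KR} about integrability, affine hulls, and barycenters.

\section{Main results}\label{S3}

The statements involve the following subsets of $I$.

\begin{defn}[{\cite[Section 3]{Kh2}}]
Given $J \subset I$, put $J_2 := J \setminus K$ and
$J_6 := K \setminus J$. Divide the components $C$ of $J \cap K$ among
three sets:
\begin{itemize}
\item $C \subset J_3$ if $\pi_C(\lambda) \neq 0$;
\item $C \subset J_4$ if $\pi_C(\lambda) = 0$ and $C$ is adjacent to
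$J_2$;
\item $C \subset J_5$ otherwise.
\end{itemize}
We write $J_3(V)$ when the module has to be specified.
\end{defn}

Here is the theorem that we set out to prove.

\begin{utheorem}[Khare, {\cite[Theorem A]{Kh2}}]\label{TA}
For $J \subset I$, put
\[ J_{\min} := J_3 \sqcup J_4, \qquad
J_{\max} := (J \cap K) \sqcup
(J_6 \cap \{ \lambda \}^\perp \cap J_{\min}^\perp \cap J_2^\perp). \]
Then
\begin{align}
J_{\min} &= \bigcup_{\mu \in \{ 0 \} \sqcup \Delta_{J \setminus K}}
(J \cap K)_3 \bigl( L_K(\pi_K(\lambda - \mu)) \bigr), \label{Emin}\\
J_{\max} &= J_{\min} \sqcup
(K \cap \{ \lambda \}^\perp \cap J_{\min}^\perp \cap J_2^\perp),
\label{Emax}
\end{align}
and for every $J' \subset I$ the five conditions below are equivalent.
\begin{enumerate}
\item $w(\wt_J V) = w'(\wt_{J'} V)$ for some $w, w' \in W_K$.
\item $\wt_J V = \wt_{J'} V$.
\item $\conv \wt_J V = \conv \wt_{J'} V$.
\item $U(\g_J) v_\lambda = U(\g_{J'}) v_\lambda$.
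\item $J' \setminus K = J \setminus K$ and
$J_{\min} \subset J' \cap K \subset J_{\max}$.
\end{enumerate}
\end{utheorem}

In the proofs it is easier to work with two other sets.

\begin{defn}
A node $i \in I$ is \emph{active} if $f_i v_\lambda \neq 0$. For
$J \subset I$, let $J^\circ$ be the union of the components of $J$ that
contain an active node, and let $Z(J)$ be the set of inactive nodes in
$(J^\circ)^\perp$.
\end{defn}

Since $e_i f_i v_\lambda = \lambda(h_i) v_\lambda$, the definition of $K$
gives
\begin{equation}\label{Eactive}
i \text{ is inactive} \quad \Longleftrightarrow \quad
i \in K \cap \{ \lambda \}^\perp.
\end{equation}

\begin{remark}
These notions are not new. We take the description by active nodes from
\cite{DK}, where $J^\circ$ is the set called $J_{\min}$; active nodes
also appear in \cite{Te}. For finite-dimensional modules, the sets
$J^\circ$ and $Z(J)$, and the corresponding splitting of $\g_J$, are
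familiar from the work of Satake \cite{Sa} and Putcha--Renner \cite{PR}.
Our contribution is the proof of Proposition \ref{Psign}, which we have
not found in the literature, and its use as the common source of all the
results in this section.
\end{remark}

The same argument describes all inclusions between translates. For root
polytopes such a criterion is due to Chiriv\`i
\cite[Proposition 5.2]{Ch}; see \cite{LLM} for the face lattice of the
convex hull of a Weyl group orbit.

\begin{prop}\label{Pincl}
Let $J, J' \subset I$ and $w \in W_K$. Then
$w(\wt_J V) \subset \wt_{J'} V$ if and only if $J^\circ \subset J'$ and
$w \in W_{J' \cap K} W_{Z(J)}$.
\end{prop}

The other two main results of \cite{Kh2} then follow quickly.

\begin{utheorem}[Khare, {\cite[Theorem B]{Kh2}}]\label{TB}
For $J \subset I$, the face $\conv \wt_J V$ has affine hull
$\lambda + \R \Delta_{J_{\min} \sqcup (J \setminus K)}$, and so has
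dimension $|J_{\min}| + |J \setminus K|$. Its stabilizer in $W_K$ is
$W_{J_{\max}} = W_{J_{\min}} \times W_{J_{\max} \setminus J_{\min}}$.

If $\conv \wt V$ is a polyhedron, then this face has
$[W_{J \cap K} : W_{J \cap K \cap \{ \lambda \}^\perp}]$ vertices, and
the $f$-polynomial of $\conv \wt V$ is
\[ \sum_{J \subset I, \ J = J^\circ} [W_K : W_{J_{\max}}] \,
t^{|J_{\min}| + |J \setminus K|}. \]
\end{utheorem}

\begin{utheorem}[Khare, {\cite[Theorem C]{Kh2}}]\label{TC}
Suppose $\conv \wt V$ is a polyhedron, with affine hull $E$. For
$i \in I$, let $W^i$ be a set of representatives for
$W_K / W_{(I \setminus \{ i \})_{\max}}$. Then $\conv \wt V$ is the
intersection of the sets
\[ H_{i,w} := \{ \mu \in E : (w\lambda - \mu, w\omega_i) \geq 0 \},
\qquad i \in I, \ w \in W^i. \]
Keeping only those $i \in I_{\min} \sqcup (I \setminus K)$ for which
$(I \setminus \{ i \})_{\min} = I_{\min} \setminus \{ i \}$ gives a
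minimal representation by half-spaces of $E$.
\end{utheorem}

\begin{remark}
Where we assume polyhedrality, \cite{Kh2} assumes that $\conv \wt V$ is
the convex hull of the weights of the parabolic Verma module
$M(\lambda, K)$. By the PBW theorem that hull is the sum of a polytope
and a finitely generated cone, so it is a polyhedron. In Theorem \ref{TC}
we work inside $E$, as does the proof in \cite{Kh2}. The trivial
$\mathfrak{sl}_2$-module shows that this is necessary.
\end{remark}

\section{Equality and conjugacy of standard parabolic subsets}\label{S4}

This section proves Theorem \ref{TA} from (F1)--(F3). The substance is in
the first subsection. The second matches the result with the notation of
the theorem.

\subsection{Comparing signs}

\begin{lemma}\label{Lsimple}
For every $J \subset I$ we have
$U(\g_J) v_\lambda = U(\g_{J^\circ}) v_\lambda$. Moreover, each
$\alpha_j$ with $j \in J^\circ$ is a difference of two elements of
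$\wt_J V$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $J$. If $C$ has no active node, then $\g_C$
kills $v_\lambda$, because its generators do. The ideals in (F1) commute,
so the first assertion follows. If $C$ has an active node, then the
simple Lie algebra $\g_C$ acts nontrivially on $U(\g_J) v_\lambda$, and
hence faithfully. So for $j \in C$, (F2) provides $\mu \in \wt_J V$ with
$f_j V_\mu \neq 0$, and then $\mu - \alpha_j \in \wt_J V$.
\end{proof}

\begin{prop}\label{Psign}
Suppose $w \in W_K$ and $w(\wt_J V) \subset \lambda + \R \Delta_{J'}$.
Then $J^\circ \subset J'$. Moreover, $\rho := \rho_{I \setminus J'}$
satisfies $\rho - w^{-1} \rho \in \Z_+ \Delta_{Z(J)}$.
\end{prop}

\begin{proof}
By (F3), $w^{-1} \rho = \rho - \beta$, where
$\beta = \sum_{b \in B} n_b \alpha_b$ with $B \subset K$ and all
$n_b > 0$. Since $\rho$ is orthogonal to $\Delta_{J'}$, the hypothesis
gives
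\begin{equation}\label{Econst}
(\rho - \beta, \mu) = (\rho, w\mu) = (\rho, \lambda)
\qquad \text{for all } \mu \in \wt_J V.
\end{equation}
Taking $\mu = \lambda$ yields $(\beta, \lambda) = 0$. As
$(\alpha_b, \lambda) \geq 0$ for $b \in K$, it follows that
$B \subset K \cap \{ \lambda \}^\perp$. By \eqref{Eactive}, no node of
$B$ is active.

Now let $j \in J^\circ \setminus B$. By Lemma \ref{Lsimple}, subtracting
two instances of \eqref{Econst} gives
\[ (\rho, \alpha_j) = \sum_{b \in B} n_b (\alpha_b, \alpha_j). \]
The left side is nonnegative and every term on the right is nonpositive,
so all of them vanish. Thus
\begin{equation}\label{Esign}
J^\circ \setminus B \ \subset \ J' \cap B^\perp.
\end{equation}
In particular no edge joins $J^\circ \setminus B$ to $B$, so
$J^\circ \cap B$ is a union of components of $J^\circ$. Every such
component contains an active node, and $B$ contains none. Hence
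$J^\circ \cap B = \emptyset$, and \eqref{Esign} gives
$J^\circ \subset J'$ and $B \subset Z(J)$.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}

\begin{proof}[Proof of Theorem \ref{TA}]
We show that each of (1)--(5) is equivalent to
\begin{equation}\tag{$*$}
J^\circ = (J')^\circ,
\end{equation}
and verify the two formulas along the way.\medskip

\noindent\textbf{Conditions (1)--(4).}
Lemma \ref{Lsimple} gives $(*) \Rightarrow (4)$, and (F2) gives
$(4) \Rightarrow (2)$. Clearly (2) implies (1) and (3). If (1) or (3)
holds, then Proposition \ref{Psign} applies, to the element $(w')^{-1} w$
or to the identity respectively, and gives $J^\circ \subset J'$. Each
component of $J^\circ$ is then a connected subset of $J'$ containing an
active node, so $J^\circ \subset (J')^\circ$. By symmetry, $(*)$
holds.\medskip

\noindent\textbf{The formulas.}
By \eqref{Eactive}, the components of $J$ with no active node are exactly
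the components of $J \cap K$ that are orthogonal to $\lambda$ and not
adjacent to $J_2$. Therefore $J_5 = J \setminus J^\circ = J \cap Z(J)$,
and
\begin{equation}\label{Edict}
J^\circ = J_{\min} \sqcup J_2, \qquad
Z(J) = K \cap \{ \lambda \}^\perp \cap J_{\min}^\perp \cap J_2^\perp.
\end{equation}
Since $J \cap K = J_{\min} \sqcup J_5$, we obtain
\[ J_{\max} = (J \cap K) \sqcup (Z(J) \setminus J)
= J_{\min} \sqcup Z(J), \]
which is \eqref{Emax}.

Next let $\mu \in \{ 0 \} \sqcup \Delta_{J_2}$. For $c \in K$, the
numbers $\lambda(h_c)$ and $-\mu(h_c)$ both lie in $\Z_+$. So the module
in \eqref{Emin} is finite-dimensional, and the term indexed by $\mu$ is
the union of the components $C$ of $J \cap K$ with
$\pi_C(\lambda - \mu) \neq 0$. As there is no cancellation, this
condition says that $\pi_C(\lambda) \neq 0$ or $\pi_C(\mu) \neq 0$. The
union over all $\mu$ is thus $J_3 \sqcup J_4$, which proves
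\eqref{Emin}.\medskip

\noindent\textbf{Condition (5).}
By \eqref{Emax} and \eqref{Edict}, condition (5) reads
\[ J^\circ \subset J' \subset J^\circ \sqcup Z(J). \]
This follows from $(*)$, because then
$J' \setminus J^\circ \subset Z(J') = Z(J)$. Conversely, adding nodes of
$Z(J)$ to $J^\circ$ leaves its components unchanged and creates only
components with no active node. So (5) implies $(*)$.
\end{proof}

\subsection*{Concluding remarks}

The hypothesis $w \in W_K$ was used only to show that $B$ has no active
node. It cannot be dropped: for the Verma module $M(0)$ over
$\mathfrak{sl}_3$, the distinct standard parabolic subsets
$-\Z_+ \alpha_1$ and $-\Z_+ \alpha_2$ are conjugate under $W$.

The proof that (1)--(5) are equivalent also works over any Kac--Moody
algebra, which is the generality of \cite{DK}. Read
$(\nu, \alpha_i) = 0$ as $\nu(h_i) = 0$, and make two changes. In Lemma
\ref{Lsimple}, replace simplicity by the following remark: if $k \in J$
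and $f_k$ kills $U(\g_J) v_\lambda$, then so does $h_k = [e_k, f_k]$, and
hence so does $f_j = -[h_k, f_j] / \alpha_j(h_k)$ for each neighbor
$j \in J$ of $k$. In Proposition \ref{Psign}, take $\rho \in \h_\R$ with
$\alpha_i(\rho) = 0$ for $i \in J'$ and $\alpha_i(\rho) = 1$ otherwise,
and use the pairing of $\h$ with $\h^*$ in place of the form. Then
$\beta$ is a nonnegative combination of the $h_b$ with $b \in K$, by
\cite[Proposition 3.12(d)]{Kac}, and the signs are as before.

\section{Inclusions, stabilizers, and the $f$-polynomial}\label{S5}

We turn to Proposition \ref{Pincl} and Theorem \ref{TB}. From here on we
use two standard consequences of $\mathfrak{sl}_2$-theory. First, $\wt V$
is $W_K$-stable, since $e_i$ and $f_i$ are locally nilpotent on $V$ for
$i \in K$. Second, $\lambda - \Z_+ \alpha_i \subset \wt V$ for
$i \notin K$, since
$e_i f_i^n v_\lambda = n(\lambda(h_i) - n + 1) f_i^{n-1} v_\lambda$.
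We also need a known refinement of (F3); compare \cite[Lemma 4.2]{LCL}.

\begin{lemma}\label{Lword}
Suppose $\rho \in P^+$, $y \in W_K$, and $\rho - y\rho \in \Z_+ \Delta_B$
with $B \subset K$. Then $y \in W_B W_{K \cap \{ \rho \}^\perp}$.
\end{lemma}

\begin{proof}
Take a reduced word $y = s_{i_n} \cdots s_{i_1}$ with letters in $K$, and
apply its letters to $\rho$ one at a time. Since
$s_{i_1} \cdots s_{i_{t-1}} \alpha_{i_t}$ is a positive root
\cite[\S 10.2]{Hu}, step $t$ subtracts a nonnegative multiple of
$\alpha_{i_t}$. The steps with $i_t \notin B$ therefore subtract nothing
and can be omitted. So $y\rho = u\rho$ for some $u \in W_B$. By the same
reasoning, every letter of a reduced word for $u^{-1} y \in W_K$ fixes
$\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pincl}]
Suppose $w(\wt_J V) \subset \wt_{J'} V$. Proposition \ref{Psign} gives
$J^\circ \subset J'$, and allows us to apply Lemma \ref{Lword} with
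$\rho = \rho_{I \setminus J'}$, $y = w^{-1}$, and $B = Z(J)$. As
$\{ \rho \}^\perp = J'$, we get $w \in W_{J' \cap K} W_{Z(J)}$.

Conversely, $W_{Z(J)}$ fixes $\wt_J V = \wt_{J^\circ} V$ pointwise. If
$J^\circ \subset J'$, this set lies in
$\wt_{J'} V = \wt V \cap (\lambda + \R \Delta_{J'})$, which is stable
under $W_{J' \cap K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
By Lemma \ref{Lsimple} and (F2), the affine hull of $\wt_J V$ is
$\lambda + \R \Delta_{J^\circ}$. Together with \eqref{Edict}, this gives
the first assertion.

Since $\wt V \cap \conv \wt_J V = \wt_J V$, the set $\wt_J V$ and its
convex hull have the same stabilizer in $W_K$. By Proposition
\ref{Pincl}, the elements of $W_K$ that map $\wt_J V$ into itself form
the set $W_{J \cap K} W_{Z(J)}$. Now
$J_{\min} \subset J \cap K \subset J_{\min} \sqcup Z(J)$, and
$Z(J) \subset J_{\min}^\perp$. So this set is the group
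$W_{J_{\min}} \times W_{Z(J)} = W_{J_{\max}}$, which is therefore the
stabilizer.

Now suppose $\conv \wt V$ is a polyhedron. We find its faces by the usual
argument \cite{Vi,KR}. A nonempty face is the convex hull of the weights
that maximize $\mu \mapsto (\xi, \mu - \lambda)$, for some
$\xi \in \R \Delta_I$. After moving the face by $W_K$, we may assume that
$(\xi, \alpha_i) \geq 0$ for $i \in K$. The same inequality holds for
$i \notin K$, because the function is bounded above on
$\lambda - \Z_+ \alpha_i$. The maximizing weights then form the standard
parabolic subset attached to $\{ \xi \}^\perp$. Conversely, each
$\wt_J V$ arises in this way, from $\xi = \rho_{I \setminus J}$. Since
condition (1) of Theorem \ref{TA} is equivalent to $(*)$, the faces
$\conv \wt_J V$ with $J = J^\circ$ represent each $W_K$-orbit of nonempty
faces exactly once. Their dimensions and stabilizers give the
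$f$-polynomial.

In particular, the vertices of $\conv \wt V$ are the points $w\lambda$
with $w \in W_K$. We have $\wt_\emptyset V = \{ \lambda \}$, with
stabilizer $W_{Z(\emptyset)} = W_{K \cap \{ \lambda \}^\perp}$. By
Proposition \ref{Pincl} for the pair $(\emptyset, J)$, the vertices lying
in $\wt_J V$ form the orbit $W_{J \cap K}(\lambda)$. The stabilizer of
$\lambda$ in $W_{J \cap K}$ is
$W_{J \cap K} \cap W_{K \cap \{ \lambda \}^\perp}
= W_{J \cap K \cap \{ \lambda \}^\perp}$, and the count follows.
\end{proof}

\section{Facets and half-spaces}\label{S6}

It remains to pick out the faces of codimension one.

\begin{proof}[Proof of Theorem \ref{TC}]
Each $H_{i,w} = w(H_{i,1})$ contains $\conv \wt V$, and its defining
inequality is an equality on exactly the face
$w(\conv \wt_{I \setminus \{ i \}} V)$. By the proof of Theorem \ref{TB},
the orbits of facets correspond to the sets $J = J^\circ$ of size
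$|I^\circ| - 1$. Such a set lies in $I^\circ$, so it equals
$I^\circ \setminus \{ i \}$ for some $i \in I^\circ$. Moreover,
$(I^\circ \setminus \{ i \})^\circ = (I \setminus \{ i \})^\circ$,
because $I \setminus I^\circ$ is a union of components of $I$ with no
active node. Hence the facets are, without repetition, the faces
\[ w(\conv \wt_{I \setminus \{ i \}} V), \qquad
i \in I^\circ, \quad
(I \setminus \{ i \})^\circ = I^\circ \setminus \{ i \}, \quad
w \in W^i. \]
By \eqref{Edict}, the conditions on $i$ are those in the theorem. Within
its affine hull, a polyhedron is the irredundant intersection of the
half-spaces given by its facets. Both assertions follow.
\end{proof}

\end{document}
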